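# Rational specialisation and universally definable subrings in Zilber's exponential field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that an existential formula with parameters which holds at a generic point of Zilber's field $\mathbb B$ holds at almost all rational points. We also prove that $\mathbb Z$ is the only proper subring of $\mathbb B$ that is universally definable, even with parameters. Both results are unconditional.

## 1. Introduction

Let $\mathbb B$ be Zilber's pseudo-exponential field [Z05], which is conjecturally isomorphic to $\mathbb C_{\exp}$. Its exponential has kernel $\tau\mathbb Z$. We call a subset of $\mathbb B^d$ *existential* or *universal* if it is defined by a formula of that kind **with parameters**. A tuple is *generic* over a set if it is exponentially-algebraically independent over that set. Every uncountable subset of $\mathbb B$ contains an element generic over any given finite set.

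**Previous results.** In both $\mathbb B$ and $\mathbb C_{\exp}$, the field $\mathbb Q$ is existential, and $\mathbb Z$ is both universal and existential [La, KMO]. Marker [Mar] showed by Baire category that $\mathbb Q$ is not universal in $\mathbb C_{\exp}$. No such topology is available on $\mathbb B$. Kirby showed that $\mathbb B$ is not model complete [K13], and the main theorem of [K14] is that $\mathbb Q$ has no parameter-free universal definition in $\mathbb B$. I know of no later strengthening of that theorem.

**New results.** The first is an analogue of Hilbert's irreducibility theorem.

**Theorem 1.** *Let $S\subseteq\mathbb B^d$ be existential, and suppose that $S$ contains a point generic over its parameters. Then for every bounded box $I\subseteq\mathbb R^d$,*
$$\#\{t\in I\cap q^{-1}\mathbb Z^d : t\notin S\}=o(q^d)\qquad(q\in\mathbb N,\ q\to\infty).$$

**Theorem 2.** *Every uncountable existential subset of $\mathbb B$ meets every subring of $\mathbb B$ other than $\mathbb Z$.*

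**Corollary 3.** *The only universal subrings of $\mathbb B$ are $\mathbb Z$ and $\mathbb B$. In particular no proper subfield is universal. No nonzero proper $\mathbb Q$-subspace is universal, and neither is the group of roots of unity.*

*Proof.* A proper additive subgroup has uncountable complement, so Theorem 2 gives the first claim. For a subspace $X$ containing $a\ne0$, apply Theorem 1 to $\{t: ta\notin X\}$. For the group $X$ of roots of unity, apply it to $\{t:e^{\tau t}\notin X\}$. ∎

Theorem 2 goes beyond what Marker's argument gives in $\mathbb C_{\exp}$, since that argument says nothing about closed subrings such as $\mathbb Z[i]$.

All three statements remain true if predicates for arbitrary subsets of $\mathbb Z^k$ are added to the language. Indeed, once witnesses for a generic point are fixed, each new literal follows either from equations fixing its arguments as particular integers, or from an inequation $e^{\tau v}\neq1$.

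**Relation to [K14].** We do not use the argument of [K14], because it has a gap. It treats as elementarily equivalent to $\mathbb B$ a field $M$, from the class **ECF** of [KZ], which has nonstandard integers and satisfies
$$\operatorname{td}(x,e^x/\ker M)\ge\operatorname{ldim}_{\mathbb Q}(x/\ker M)$$
for all tuples $x$. Let $e^a=2$ in $M$, and let $n$ be a nonstandard positive integer. The inequality for $a$ makes $a$ transcendental over $\ker M$. The inequality for $(a,na)$ then makes $e^{na}$ transcendental over $\ker M$. But $\mathbb B$ satisfies the first-order sentence "if $e^a=2$ and $n$ is a positive integer, then $e^{na}$ is an integer". So $M\not\equiv\mathbb B$. Theorem 1 supplies, in particular, a proof of Kirby's statement.

**Method.** We show that nonsingular solutions of exponential equations lift to $\mathbb B$ from $\mathbb C$, where $\mathbb C$ may carry any exponential with cyclic kernel (§3). This reduces both theorems to finding complex points without unexpected linear relations (§4). For Theorem 1 we find such points by o-minimal counting (§5). For Theorem 2 we deform rational points $p$-adically into integral ones (§6).

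## 2. Tools

### Zilber's field

The field $\mathbb B$ is algebraically closed, its exponential is surjective, and it satisfies Schanuel's inequality. It also satisfies the following axiom.

**Closedness.** Let $K\subseteq\mathbb B$ be algebraically closed of finite transcendence degree. Let $W\subseteq\mathbb G_a^n\times\mathbb G_m^n$ be an irreducible $K$-variety of dimension $n$, with generic point $(x,y)$. Suppose that

- $W$ is *free*: $m\cdot x\notin K$ and $y^m\notin K$ for all nonzero $m\in\mathbb Z^n$;
- $W$ is *rotund*: $\operatorname{td}(Mx,y^M/K)\ge\operatorname{rk}M$ for all integer matrices $M$.

Then $W$ has a point $(x,e^x)$ in $\mathbb B$ that is Zariski-generic over $K$.

Throughout, $\Lambda$ is a finite-dimensional $\mathbb Q$-subspace of $\mathbb B$ containing $\tau$. Put $R_\Lambda=\mathbb Q[\Lambda,\exp\Lambda]$, let $K_\Lambda$ be its algebraic closure in $\mathbb B$, and put
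$$\delta(w/\Lambda)=\operatorname{td}(w,e^w/K_\Lambda)-\operatorname{ldim}_{\mathbb Q}(w/\Lambda).$$
The space $\Lambda$ is *strong* if $\delta(w/\Lambda)\ge0$ for all tuples $w$. Write $\operatorname{ecl}$ for exponential-algebraic closure, which is a pregeometry. We use these standard facts [Z05, K10]:

- $\mathbb Q\tau$ is strong, and every finite set $A$ lies in a strong $\Lambda\subseteq\operatorname{ecl}(A)$.
- For strong $\Lambda$, the ecl-dimension of $v$ over $\Lambda$ is the minimum of $\delta(w/\Lambda)$ over tuples $w$ containing $v$.

Hence, if $b$ is generic over a strong $\Lambda$, then $b$ is algebraically independent over $K_\Lambda$, and for all $w$,
$$\operatorname{td}(w,e^w/K_\Lambda(b))\ge\operatorname{ldim}_{\mathbb Q}(w/\Lambda).\tag{1}$$

### Differential algebra

Let $\mathcal D$ be a set of derivations of a field $L$ of characteristic $0$, with constant field $C$. We use two results of Ax [Ax].

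**(A1)** If $\partial y_i=y_i\,\partial x_i$ and $y_i\neq 0$ for all $i$ and all $\partial\in\mathcal D$, then $\operatorname{td}(x,y/C)\ge\operatorname{ldim}_{\mathbb Q}(x/C)+\operatorname{rk}(\partial x_i)$.

**(A2)** Let $y\in(L^\times)^n$ and $c_1,\dots,c_k\in C^n$. Suppose the forms $c_j\cdot dy/y$ vanish on $\mathcal D$. Then their $L$-rank in $\Omega_{L/C}$ equals the rank of $c_1,\dots,c_k$ modulo the span of $\{m\in\mathbb Z^n:y^m\in C\}$.

Statement (A2) combines two lemmas from Ax's proof. Lie derivatives along $\mathcal D$ kill these closed forms, so a minimal linear relation has constant coefficients. Also, logarithmic differentials of elements multiplicatively independent modulo $C^\times$ are $C$-linearly independent.

**Lemma 4.** *Let $b$ be generic over a strong $\Lambda$, and let $w_1,\dots,w_\nu$ be linearly independent over $\Lambda$. Put $L=K_\Lambda(b,w,e^w)$. Then the forms $\omega_i=de^{w_i}/e^{w_i}-dw_i$ are linearly independent in $\Omega_{L/K_\Lambda(b)}$.*

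*Proof.* Let $\mathcal D$ be the space of derivations of $L/K_\Lambda(b)$ annihilating the $\omega_i$, and let $C$ be its constant field. For integral $m$, if $m\cdot w\in C$ then $e^{m\cdot w}\in C$. So (1) gives $\operatorname{td}(C/K_\Lambda(b))\ge\nu-\operatorname{ldim}(w/C)$. By (A1), $\operatorname{td}(L/C)\ge\operatorname{ldim}(w/C)+\dim\mathcal D$. Adding these shows that $\mathcal D$ has codimension at least $\nu$. ∎

### Kummer theory

**(K)** If $\tau\in\Lambda_0\subseteq\Lambda$ are subspaces and $L\subseteq\mathbb B$ is finitely generated over $\mathbb Q(\exp\Lambda_0)$, then $\{a\in\Lambda:e^a\in L\}/\Lambda_0$ is finitely generated.

For $\Lambda_0=\mathbb Q\tau$ this follows from [BZ, Proposition 2.5]. In general, enlarge $L$ to $L'(\exp\Lambda_0)$, where $L'$ is finitely generated over $\mathbb Q^{\rm ab}$ and contains the exponentials of a basis of $\Lambda$. Kummer theory gives $L\cap\exp\Lambda\subseteq L'^\times\exp\Lambda_0$, which reduces the claim to the first case.

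### Thin sets

A thin subset of $\mathbb Q^d$ is a finite union of sets with the following property [S1, §3.6]. For some $\kappa<1$ and all primes $p$ in a set of positive density, the $p$-integral points of the set occupy at most $\kappa p^d$ classes modulo $p$. There are three consequences.

- A thin set has density zero in $\mathbb Z^d$.
- It misses some congruence class, whose modulus can be taken coprime to any given integer.
- It contains $o(q^d)$ points of $q^{-1}\mathbb Z^d$ in a bounded box. To see this, sieve by any fixed number of the above primes not dividing $q$. These can be chosen of size $O((\log q)^2)$.

We also use Néron's specialisation argument (see [S2, §11.1]).

**(N)** Let $\Gamma$ be a finitely generated multiplicative group of functions algebraic over $\mathbb Q(t_1,\dots,t_d)$. Outside a thin set of rational points, every specialisation is injective on $\Gamma$.

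Indeed, replace $\Gamma$ by its division hull in $\mathbb Q(t,\Gamma)^\times$, which is finitely generated. By Hilbert's theorem, the nontrivial classes of $\Gamma/\Gamma^2$ remain non-squares outside a thin set. The kernel of specialisation is then $2$-divisible, hence finite, hence trivial.

### Counting

In §5, "definable" refers to the o-minimal structure $\mathbb R_{\rm an,exp}$.

**(G)** Divide a box in $\mathbb R^j$ into $M^j$ equal cells. In a definable family, each member with empty interior meets $O(M^{j-1})$ cells, uniformly. This is a standard consequence of uniform finiteness; see [YC, Chapter 5].

**(P)** Let $W\subseteq\mathbb R^j\times\mathbb R^l$ be definable. Suppose $W$ contains no graph of a semialgebraic map on a nonempty open subset of $\mathbb R^j$. Then, for each $\varepsilon>0$, the rational points of $W$ of height at most $H$ project into $O(H^\varepsilon)$ subsets of $\mathbb R^j$ with empty interior, all taken from one definable family.

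This follows from the block form of the Pila–Wilkie theorem [Pi, Theorem 3.6], which covers the points by $O(H^\varepsilon)$ blocks in $W$ from finitely many definable families. A block is open in a semialgebraic set. If its projection had interior, it would contain a graph of the excluded kind.

## 3. Lifting nonsingular solutions

For $f_1,\dots,f_n$ in the variables $X_1,\dots,X_n,Y_1^{\pm1},\dots,Y_n^{\pm1}$, put
$$J_f=\det\left(\frac{\partial f_j}{\partial X_i}+Y_i\frac{\partial f_j}{\partial Y_i}\right).$$
The induction below follows the decomposition of strong extensions into exponentials, logarithms and free parts, as in [Z05, K13].

**Proposition 5.** *Let $\Lambda$ be strong, and let $R\subseteq K_\Lambda$ be a finitely generated $R_\Lambda$-algebra. Let $\varphi:R\to\mathbb C$ be a ring homomorphism and $E:\mathbb C\to\mathbb C^\times$ a group homomorphism such that*
$$\ker E=\mathbb Z\varphi(\tau),\qquad \varphi(e^a)=E(\varphi(a))\quad(a\in\Lambda).$$
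*Let $f_1,\dots,f_n,g\in R[X,Y^{\pm1}]$. Suppose that $f^\varphi=0$ and $(gJ_f)^\varphi\ne0$ at a point $(\xi,E(\xi))$ with $\xi\in\mathbb C^n$. Then some $x\in\mathbb B^n$ satisfies $f(x,e^x)=0$ and $g(x,e^x)\neq0$.*

*Proof.* We use induction on $n$, the case $n=0$ being trivial. Put $K=K_\Lambda$. Extend $\varphi$ to a valuation ring $O$ of $K$, with kernel the maximal ideal. Let $P$ be the kernel of the evaluation $O[X,Y^{\pm1}]\to\mathbb C$ at the given point, and put
$$\mathcal A=(O[X,Y^{\pm1}]/(f))_P.$$

Since $J_f\notin P$, this ring is a localisation of a smooth $O$-algebra of relative dimension $n$. The forms $\omega_i=dY_i/Y_i-dX_i$ are a basis of $\Omega_{\mathcal A/O}$. Smooth algebras over normal rings are flat and normal, so $\mathcal A$ is a domain dominating $O$.

Let $W$ be the locus over $K$ of $(X,Y)$ in $\operatorname{Frac}\mathcal A$. It has dimension $n$. It is rotund, because the forms $M\omega$ have rank $\operatorname{rk}M$ and lie in the span of $d(MX)$ and $d(Y^M)$. If $W$ is free, the closedness axiom finishes the proof, since $g$ is a unit of $\mathcal A$.

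Otherwise, after a change of variables in $\mathrm{GL}_n(\mathbb Z)$, a polynomial $l$ of the form $X_1-c$ or $Y_1-c$ vanishes in $\mathcal A$. Here $c\in K\cap\mathcal A=O$. Write $h_0l=\sum h_if_i$ with $h_0\notin P$. Differentiating at the given point shows that some $h_i$ with $i\ge1$ is not in $P$, say $h_1$. Thus
$$h_1f_1\in(l,f_2,\dots,f_n),$$
and the Jacobian of $(l,f_2,\dots,f_n)$ is nonzero at the point. So is the Jacobian of $f_2,\dots,f_n$ in the last $n-1$ pairs of variables.

Adjoin to $R$ the coefficients of $h_1$ and the element $c$, together with $c^{-1}$ if $l=Y_1-c$. We find $x_1\in\mathbb B$ with $l(x_1,e^{x_1})=0$, and extend $\varphi$ so that
$$\varphi(x_1)=\xi_1,\qquad \varphi(e^{rx_1})=E(r\xi_1)\quad(r\in\mathbb Q).$$
There are four cases.

1. *$l=X_1-c$ and $c\in\Lambda$.* Take $x_1=c$.

2. *$l=X_1-c$ and $c\notin\Lambda$.* Take $x_1=c$. As $\Lambda$ is strong, $e^c$ is transcendental over $K$. So $R[\exp\mathbb Qc]$ is a group ring over $R$, and $\varphi$ extends as required.

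3. *$l=Y_1-c$ and $c=e^a$ with $a\in\Lambda$.* Then $\xi_1=\varphi(a)+j\varphi(\tau)$ for some $j\in\mathbb Z$. Take $x_1=a+j\tau$.

4. *$l=Y_1-c$ and $c\notin\exp\Lambda$.* By (K), there is a largest $m$ such that $c$ is an $m$-th power in $L=\operatorname{Frac}R$. The $m$-th roots of $c$ lie in $L\cap O^\times$, and one of them, $c_1$, has $\varphi(c_1)=E(\xi_1/m)$. Adjoin $c_1^{\pm1}$ to $R$, and choose $x_1$ with $e^{x_1/m}=c_1$. As $\Lambda$ is strong, $x_1$ is transcendental over $K$. As $L$ contains all roots of unity and $m$ is maximal, every polynomial $Z^k-c_1$ is irreducible over $L(x_1)$. So $\varphi$ extends as required.

In every case $\delta(x_1/\Lambda)=0$, so $\Lambda+\mathbb Qx_1$ is strong. Substitute $(x_1,e^{x_1})$ for $(X_1,Y_1)$, and apply the induction hypothesis to $f_2,\dots,f_n$ and $gh_1$. At the resulting point $h_1\ne0$, so $f_1=0$ as well. ∎

## 4. A criterion for membership in an existential set

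**Lemma 6.** *Let $S\subseteq\mathbb B^d$ be existential over a finite set $A$, and let $b\in S$ be generic over $A$. Then there are*

- *a strong $\Lambda\supseteq A$ over which $b$ is generic,*
- *a tuple $w=(w_1,\dots,w_\nu)$ linearly independent over $\Lambda$,*
- *polynomials $f_1,\dots,f_\nu,g\in R_\Lambda[T,X,Y^{\pm1}]$ with $J_f\mid g$,*

*such that $f(b,w,e^w)=0\ne g(b,w,e^w)$, and such that every $t$ for which $f(t,x,e^x)=0\neq g(t,x,e^x)$ is solvable in $\mathbb B$ lies in $S$.*

*Proof.* By adding variables and selecting a disjunct, we may assume that $S$ is defined by $\exists v\,\bigwedge_j p_j(t,v,e^v)=0$. Fix a witness $v$ for $b$, and an ecl-basis $c$ of $v$ over $A\cup b$. Choose a strong $\Lambda$ with $A\cup c\subseteq\Lambda\subseteq\operatorname{ecl}(A\cup c)$.

Then $b$ is generic over $\Lambda$, and some tuple containing $b$ and $v$ has $\delta=d$ over $\Lambda$. Let $w$ be a basis of the group that this tuple generates modulo $\Lambda$. We have $\operatorname{td}(w,e^w/K_\Lambda(b))=\nu$. Since $v_i\in\Lambda+\sum_k\mathbb Zw_k$, the $p_j$ become Laurent polynomials over $R_\Lambda$ vanishing at $(b,w,e^w)$.

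Choose $f_1,\dots,f_\nu$ generating the ideal of $(w,e^w)$ over $\operatorname{Frac}(R_\Lambda)(b)$ locally at that ideal. By Lemma 4, $J_f(b,w,e^w)\neq0$. Clear denominators, and choose a multiple $g$ of $J_f$, nonzero at this point, with all $gp_j\in(f)$. ∎

Fix such data. Let $L$ be generated over $\mathbb Q^{\rm ab}$ by $\Lambda$ and the exponentials of a basis of $\Lambda$, including also the finitely many exponentials occurring in the coefficients of $f$ and $g$. By (K), choose a tuple $a$ giving a $\mathbb Z$-basis of $\{v\in\Lambda:e^v\in L\}/\mathbb Q\tau$. Then $f$ and $g$ have coefficients in
$$R_0=\mathbb Q^{\rm ab}[\tau,a,e^{\pm a}].$$
By Kummer theory, $R_\Lambda$ is a free $R_0$-module on the elements $e^{r\cdot a}$ with all $r_i\in\mathbb Q\cap[0,1)$.

Put $x_0=\tau$. Let $x_1,\dots,x_n$ be any basis of the group generated by $a$ and $w$, and put $y_i=e^{x_i}$ for $1\le i\le n$. Then $x=(x_0,\dots,x_n)$ is linearly independent over $\mathbb Q$, and $y$ is multiplicatively independent.

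Identify the algebraic numbers in $\mathbb B$ and in $\mathbb C$ so that $e^{r\tau}=e^{2\pi ir}$ for $r\in\mathbb Q$. Let $V$ be a smooth affine open subset of the locus of $(b,x,y)$ over $\overline{\mathbb Q}$ on which $g\neq0$. We shrink $V$ freely. Write $t,x,y$ for its coordinate functions and $F=\overline{\mathbb Q}(V)$, so that $t$ is identified with $b$.

**Proposition 7.** *Let $z\in V(\mathbb C)$ have $t(z)\in\mathbb Q^d$. Suppose there is $\xi\in\mathbb C^{n+1}$, with $\xi_0=2\pi i$ and $e^{\xi_j}=y_j(z)$ for $j\ge1$, that satisfies exactly the same $\mathbb Q$-linear relations as $x(z)$. Then $t(z)\in S$.*

*Proof.* Choose a $\mathbb Q$-linear automorphism $\Theta$ of $\mathbb C$ with $\Theta(x_j(z))=\xi_j$, and put $E=\exp\circ\,\Theta$. Its kernel is $\mathbb Zx_0(z)$. Evaluation at $z$ gives $\varphi:R_0\to\mathbb C$. By the freeness noted above, $\varphi$ extends to $R_\Lambda$ by $e^{r\cdot a}\mapsto E(r\cdot\varphi(a))$. Apply Proposition 5 to $f(t(z),X,Y)$ and $g(t(z),X,Y)$. ∎

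Let $F_0$ be the algebraic closure of $\mathbb Q(t)$ in $F$, and put
$$\mathcal R=\{c\in\mathbb Q(t)^{n+1}:c\cdot x=0\},\qquad \mathcal N=\{c\in F_0^{n+1}:c\cdot x=0\}.$$
Shrink $V$ so that chosen bases of these spaces are regular and independent everywhere. They specialise to spaces $\mathcal N(z)\subseteq\mathbb C^{n+1}$ and, when $N=t(z)$ is rational, $\mathcal R(N)\subseteq\mathbb Q^{n+1}$. We have
$$\mathcal N(z)\cap\mathbb Q^{n+1}=\mathcal R(N)\qquad\text{for $N=t(z)$ outside a thin set.}\tag{2}$$
Indeed, $\mathcal N$ is the kernel of a matrix $\sum_{j<D}\theta^jM_j$, where $\theta\in F_0$ has degree $D$ over $\mathbb Q(t)$ and the $M_j$ have entries in $\mathbb Q(t)$. The common kernel of the $M_j$ is $\mathcal R$. Outside a thin set the ranks are preserved, and $\theta(z)$ has degree $D$ over $\mathbb Q$.

Write a basis of $\mathcal R$ as the rows of a matrix $(B_0,B)$, where $B_0$ is the column belonging to $x_0$. Over $\overline{\mathbb Q}(t,x_0)$ we have $B\,dy/y=B\omega$, where $\omega_i=dy_i/y_i-dx_i$. The matrix $B$ has full row rank because $x_0\ne0$. By Lemma 4 for the strong space $\mathbb Q\tau$, we may therefore assume that
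$$dt\ \text{ and }\ B\,dy/y\ \text{ are jointly linearly independent at every point of }V.\tag{3}$$

## 5. Proof of Theorem 1

Choose $x_1,\dots,x_n$ so that $x_1,\dots,x_k$ is a basis for those integer combinations that lie in $\mathbb Q(t)x_0$. Write $x_j=\gamma_j(t)x_0$ for $j\le k$. No nontrivial rational combination of the $\gamma_j$ is constant. Primes will denote the coordinates $1,\dots,k$, and double primes the coordinates $k+1,\dots,n$.

As a basis of $\mathcal R$ take these $k$ relations together with $\rho$ further relations
$$A_0(t)x_0+A(t)x''=0.$$
The matrix $A$ has rank $\rho$, and its row space contains no nonzero rational vector.

Let
$$Z=\{z\in V(\mathbb C):y'=e^{2\pi i\gamma(t)}\}.$$
By (3), the map $(t,y')$ is smooth, so $Z$ is a manifold of codimension $k$. The functions $e^{2\pi i\gamma_j(t)}$ are algebraically independent over $\mathbb C(t)$, a classical case of (A1). Hence every nonempty open subset of $Z$ is Zariski dense in $V_{\mathbb C}$.

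### Step 1. Real points

The use of real exponents and the unit torus here is in the spirit of [Z02, Ga]. Let $U_0$ be the set of $t\in\mathbb R^d$ lying under a point of $Z$. It is open, and its complement is null by the independence just noted. Let $U$ be the set of $t\in U_0$ lying under a point of $Z$ with $A(t)\log|y''|=0$.

Let $t\in U_0$ be rational, and let $\Delta$ be a common denominator of $A(t)$. The fibre of $Z$ over $t$ is an algebraic variety. By (3), its image under $(y'')^{\Delta A(t)}$ is Zariski open in $\mathbb G_m^\rho$, so this image meets the unit torus. Thus $t\in U$.

So $U$ is dense in $U_0$. It is definable on each compact box in $U_0$, so its complement is null. It therefore suffices to prove the theorem for some box around each $t^0\in U$: finitely many such boxes cover all but an arbitrarily small volume of any given box.

### Step 2. A chart

Fix $z^0\in Z$ witnessing $t^0\in U$, and a branch $\lambda$ of $\log y''$ near $z^0$. Put
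$$r=A(t)\lambda/2\pi i,$$
which is real at $z^0$. Choose a tuple $s$ of regular functions on $V$, nonzero at $z^0$, such that $dt,\ dy'/y',\ A\,dy''/y'',\ ds$ form a cotangent basis at $z^0$.

Then $(t,r,s)$ are local coordinates on $Z$. Denote the inverse map by $z(t,r,s)$. Take it to be holomorphic near $I\times I'\times D$, where $I\subset\mathbb R^d$ and $I'\subset\mathbb R^\rho$ are compact real boxes and $D$ is a compact complex box, all centred at the coordinates of $z^0$.

Call $(t,r)\in I\times I'$ *admissible* if $t\in q^{-1}\mathbb Z^d$ and $r=-A_0(t)-A(t)v$ for some $v\in\mathbb Z^{n-k}$. In that case, for every $s\in D$, the vector
$$\xi=(2\pi i,\ 2\pi i\gamma(t),\ \lambda+2\pi iv)\tag{4}$$
consists of logarithms of $(1,y)$ and satisfies all the relations in $\mathcal R(t)$. The vector $x$ satisfies them too. To apply Proposition 7, we must exclude further relations.

### Step 3. Heights

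**Claim.** *After shrinking $I$, there is a proper closed subvariety $V_1\subset V$ with the following property. Let $\Sigma\subset D$ be a fixed finite set of algebraic points. If $(t,r)$ is admissible, $s\in\Sigma$ and $z=z(t,r,s)\notin V_1$, then the $\mathbb Q$-linear relations of $x(z)$, and those of $(2\pi i,\lambda(z))$, are spanned by integer vectors of size $q^{O(1)}$.*

*Proof.* Let $\Delta\le q^{O(1)}$ be a common denominator of $\gamma(t)$, $A_0(t)$ and $A(t)$. The point $z$ is an isolated solution of the equations fixing $t$ and $s$ together with
$$(y')^\Delta=1,\qquad (y'')^{\Delta A(t)}=1.\tag{5}$$
By Bézout's theorem, $z$ is algebraic of degree $q^{O(1)}$.

We bound its logarithmic height $h(z)$ by Habegger's method [Ha]. Put $e=\dim V$. For a large integer $Q$, choose an integer matrix $A_Q$ whose entries are within $1$ of those of $QA(t^0)$. Fix $c\in\mathbb Z^d$ such that $t^0+c$ has no zero coordinate, and consider the rational map
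$$\psi_Q=\big((t+c)^Q,\ s^Q,\ (y')^Q,\ (y'')^{A_Q}\big):V\dashrightarrow(\mathbb P^1)^e.$$
Near $z^0$, the maps $Q^{-1}\log\psi_Q$ converge to a local biholomorphism. So the image of $\log\psi_Q$ contains a ball of radius $\gg Q$. Counting translates by $2\pi i\mathbb Z^e$ gives $\deg\psi_Q\gg Q^e$.

Resolve $\psi_Q$ on a fixed projective closure of $V$. Let $H$ be the pullback of the hyperplane class, and let $L=\psi_Q^*\mathcal O(1,\dots,1)$. Both classes are nef, and $L^e\gg Q^e$. For a fixed $C$ the class $CQH-L$ is effective, so $L^{e-1}H\ll Q^{e-1}$.

Siu's criterion [Lz, Theorem 2.2.15] says that $L-\mu H$ is big when $\mu\ge0$ is rational and $L^e>e\mu L^{e-1}H$. Hence, outside a proper closed subvariety $V_1$ depending on $Q$,
$$h(\psi_Q(z))\ge c_1Q\,h(z)-O_Q(1),$$
where $c_1>0$ is independent of $Q$.

Shrink $I$ so that the entries of $A_Q-QA(t)$ have absolute value at most $2$ on $I$. Then (5) gives
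$$h(\psi_Q(z))\le c_2h(z)+O_{Q,\Sigma}(\log q),$$
where $c_2$ is independent of $Q$. Fix $Q$ with $c_1Q>c_2$. We obtain $h(z)=O(\log q)$.

The rational relations of $x(z)$ span the annihilator of all Galois conjugates of $x(z)$. At most $n+1$ conjugates are needed to cut out this annihilator, so Cramer's rule gives the first bound. By Masser [Mas], the multiplicative relations among a fixed number of algebraic numbers are generated by vectors bounded polynomially in the degree and the logarithmic height. Since $\lambda$ is bounded, this gives the second bound. ∎

Let $W_0$ be the set of $(t,r)$ with $z(t,r,D)\subseteq V_1$. It has empty interior, by Zariski density. Call a real linear relation on $x$, or on $(2\pi i,\lambda)$, *persistent at $(t,r)$* if it holds at $z(t,r,s)$ for all $s\in D$.

If $(t,r)\notin W_0$ and a relation is not persistent there, then the set of $s$ at which it holds or $z(t,r,s)\in V_1$ has empty interior. These sets belong to a definable family. By (G), a sufficiently fine grid $\Sigma$ of algebraic points lies in none of them.

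So the persistent relations are exactly those holding at all points $z(t,r,s)\notin V_1$ with $s\in\Sigma$. Intersecting boundedly many of the spaces in the Claim gives:

> **(6)** At an admissible $(t,r)\notin W_0$, the persistent rational relations of either kind are spanned by integer vectors of size $q^{O(1)}$.

### Step 4. Functional relations

Let $\mathcal M$ be the span of those $m\in\mathbb Z^{n-k}$ for which $(y'')^m$ is a constant times a monomial in $y'$ on $V$. Spans are taken over whichever field is under consideration.

**Claim.** *Let $c$ be a vector of algebraic functions of $(t,r)$ on an open subset of the chart.*

1. *If $c\cdot x=0$, then $c$ lies in the span of $\mathcal N$.*
2. *If $2\pi ic_0+c''\cdot\lambda=0$, then $c''\in\operatorname{row}(A)+\mathcal M$.*

*Proof.* Choose $l$ coordinates of $y''$ whose exponent vectors form a basis modulo $\mathcal M$. Add $p$ further functions forming a transcendence basis of $\mathbb C(V)$ over $\mathbb C(y)$. Together with $y'$, these $k+l+p$ functions are multiplicatively independent modulo constants on $Z$, by Zariski density.

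Apply (A1) on $Z$ to these functions and their logarithms. The transcendence degree is at least
$$k+l+p+\dim Z=l+p+\dim V.$$
The logarithms of $y'$ lie in $\mathbb C(t)$. So the other $l+p$ logarithms are algebraically independent over $\mathbb C(V)$.

For $m\in\mathcal M$ rational, $m\cdot\lambda\in\mathbb C(t)$. By (3), the rows of $A$ are independent modulo $\mathcal M$. An affine change of variables over $\mathbb C(t)$ therefore turns the $l$ chosen logarithms into variables $(r,\tilde\lambda)$ that are algebraically independent over $\mathbb C(V)$.

Comparing coefficients of $\tilde\lambda$ proves part 2. For part 1, the field $F$ is regular over $F_0$ and algebraically independent from $\overline{\mathbb C(t,r)}$ over $F_0$. So these two fields are linearly disjoint over $F_0$. ∎

### Step 5. Counting

We now follow the Pila–Zannier strategy [PZ]. In the chart, $\mathcal N(z)$ depends only on $t$, and we write it $\mathcal N(t)$. Consider two definable sets of triples $(t,r,c)$:

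- those where $c$ is a persistent relation on $x$ and $c\notin\mathcal N(t)$;
- those where $c=(c_0,c'')$ is a persistent relation on $(2\pi i,\lambda)$ and $c''\notin\operatorname{row}(A(t))+\mathcal M$.

Call $(t,r)$ *exceptional* if it lies in $W_0$, or lies under a point of one of these sets with $c$ rational.

A semialgebraic map is analytic and algebraic on some open set. So by Step 4, both sets satisfy the hypothesis of (P). Admissible pairs have height $q^{O(1)}$. Fix $0<\varepsilon<\eta<1/(n+1)$. By (6) and (P), the exceptional admissible pairs lie in $O(q^\varepsilon)$ sets $W_j\subseteq I\times I'$ with empty interior, taken from one definable family.

Discard the following points $t\in I\cap q^{-1}\mathbb Z^d$.

- Those in the thin set of (2). There are $o(q^d)$ of them.
- Those over which some $W_j$ has a fibre with nonempty interior. By (G), there are $O(q^{d-1+\varepsilon})$ of them.
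- Those for which $\operatorname{row}(A(t))$ contains a nonzero integer vector of norm at most $q^\eta$. Each such vector confines $t$ to a hypersurface of bounded degree, so there are $O(q^{d-1+n\eta})$ of them.

Fix a remaining $t$. The dual of the lattice $A(t)\mathbb Z^{n-k}$ is $\{v:vA(t)\in\mathbb Z^{n-k}\}$, whose nonzero vectors have norm $\gg q^\eta$. By the transference theorem of the geometry of numbers, the lattice has covering radius $O(q^{-\eta})$.

We may thus divide $I'$ into $M^\rho$ cells, with $M\gg q^\eta$, each containing an admissible $r$. By (G), the fibres of the $W_j$ over $t$ meet only $O(q^\varepsilon M^{\rho-1})$ cells. For large $q$, some admissible $(t,r)$ is therefore not exceptional. (If $\rho=0$, the remaining fibres are empty and the same conclusion holds.)

Choose $s\in D$ outside countably many proper analytic subsets, so that every rational relation at $z=z(t,r,s)$ is persistent. By (2), the rational relations of $x(z)$ are exactly $\mathcal R(t)$.

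Now take a rational relation on the vector $\xi$ of (4). Modulo $\mathcal R(t)$ it has the form $c_0\xi_0+c''\cdot\xi''=0$. Since $(t,r)$ is not exceptional, we may subtract another element of $\mathcal R(t)$ and assume that $c''\in\mathcal M$. After scaling, $(y'')^{c''}=\alpha\,(y')^{m'}$ on $V$ for some constant $\alpha$ and some integer vector $m'$. Evaluating at $z$ shows that $\alpha$ is a root of unity. Since $y$ is multiplicatively independent in $F$, we get $c''=0$, and then $c_0=0$.

So the rational relations of $\xi$ are also exactly $\mathcal R(t)$. By Proposition 7, $t\in S$. This proves Theorem 1. ∎

## 6. Proof of Theorem 2

### 6.1 Compatible points

Return to the notation of §4. Call $z\in V(\mathbb C)$ *compatible* if $N=t(z)$ is rational and
$$y(z)^m=e^{-2\pi im_0}\qquad\text{for all }(m_0,m)\in\mathcal R(N)\text{ with }m\in\mathbb Z^n.$$
The vectors $m$ occurring here form a primitive sublattice of $\mathbb Z^n$. So $z$ is compatible exactly when $(1,y(z))$ has logarithms $\xi$, with $\xi_0=2\pi i$, satisfying $\mathcal R(N)$. Let $T(N)\subset\mathbb Q/\mathbb Z$ be the finite group formed by the $m_0$ that occur.

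Let $\mathcal D$ be the space of derivations of $F/F_0$ annihilating $B\,dy/y$.

**Lemma 8.** *Suppose that the constant field of $\mathcal D$ is $F_0$. After shrinking $V$, there is a thin set $\mathcal T$ such that, whenever a compatible point lies over $N\notin\mathcal T$:*

1. *$N\in S$;*
2. *there is a compatible algebraic point $z^1$ over $N$ such that the group generated by the $y_i(z^1)$ has torsion subgroup $e^{2\pi iT(N)}$.*

*Proof.* A $\mathcal D$-stable subspace of $F^j$ is spanned by constant vectors, as one sees from its reduced echelon basis. Thus the annihilator of $x$ and all its iterated $\mathcal D$-derivatives is spanned by $\mathcal N$.

Likewise, the annihilator of the vectors $\partial y/y$ ($\partial\in\mathcal D$) and their iterated derivatives is spanned by those $c\in F_0^n$ for which $c\cdot dy/y$ vanishes on $\mathcal D$. Such a form is an $F$-combination of the forms $B\,dy/y$. By (A2), this annihilator is $\operatorname{row}(B)+\mathcal M_0$, where $\mathcal M_0$ is the span of $\{m\in\mathbb Z^n:y^m\in F_0\}$.

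Finitely many derivatives suffice in each case. Shrink $V$ so that they are regular and have their generic ranks everywhere. By (3), the compatible points over $N$ form a smooth $\overline{\mathbb Q}$-variety whose tangent spaces are spanned by $\mathcal D$. Let $Y$ be a component, and let $z\in Y$. Differentiating along $Y$ gives two conclusions:

- a linear relation on $x$ holding throughout $Y$ lies in $\mathcal N(z)$;
- if $y^m$ is constant on $Y$, then $m\in\operatorname{row}(B(N))+\mathcal M_0$.

By (N), choose $\mathcal T$ so that outside it (2) holds and no $y^m$ with $0\ne m\in\mathcal M_0\cap\mathbb Z^n$ specialises to a root of unity. Then the rational relations on $x$ throughout $Y$ are exactly $\mathcal R(N)$. Also, $y^m$ is a root of unity throughout $Y$ only for $m\in\operatorname{row}(B(N))$.

So Proposition 7 applies at a point of $Y(\mathbb C)$ that is Zariski-generic over $\overline{\mathbb Q}$, which proves part 1. Part 2 follows from (N) applied to the functions $y_i$ on $Y$, using a transcendence basis of $\overline{\mathbb Q}(Y)$. ∎

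Now let $S_1\subseteq\mathbb B$ be uncountable and existential. A subring other than $\mathbb Z$ contains one of the following:

- $1/p$ for some prime $p$;
- a transcendental element $u$;
- an irrational algebraic integer $u$.

In the first case, Theorem 1 with $q=p^j$ shows that the subring meets $S_1$. In the other two cases, add $u$ to the parameters and apply Lemma 6 to a generic $\beta\in S_1$. This gives $\Lambda$ and tuples $x,y$ as in §4. Put $F_1=\overline{\mathbb Q}(\beta,x,y)$. We show that $\mathbb Z[u]$ meets $S_1$.

### 6.2 Transcendental $u$

Let $W$ be the locus of $(\beta,x,y)$ over $\overline{\mathbb Q}$, and fix $j>\deg W$. Put
$$S=\{t:t+u^j\in S_1\},\qquad b=\beta-u^j.$$
Substitution in $f$ and $g$ gives data as in Lemma 6 for $S$ and $b$, with the same $x,y$.

We claim that $\mathcal R=0$. Otherwise $\sum c_i(b)x_i=0$ for some $c_i\in\mathbb Q[T]$, not all zero. Since $u\in\Lambda$, the map $(\beta,u):W\to\mathbb A^2$ is a linear projection, and it is dominant. So for all but finitely many $v\in\mathbb Q$, some irreducible hypersurface of $W$ dominates the plane curve $\beta-u^j=v$. This hypersurface has degree at least $j$. But it lies in the section $\sum c_i(v)x_i=0$ of $W$, which is a proper hyperplane section for almost all $v$. This contradicts $j>\deg W$.

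Hence $\mathcal D$ consists of all derivations of $F/F_0$, and every point over a rational number is compatible. By Lemma 8, $N+u^j\in S_1$ for all integers $N$ outside a thin set.

### 6.3 Algebraic $u$

Let $K=\mathbb Q(u)$ have degree $d\ge2$. For a $d$-tuple $N$, put
$$\beta(N)=N_0+N_1u+\dots+N_{d-1}u^{d-1}.$$
Choose $b_1,\dots,b_{d-1}$ generic over $\beta,x$, and define $b_0$ by $\beta(b)=\beta$. Then $b$ is generic over $\Lambda$. Substitution gives data as in Lemma 6 for
$$S=\{t\in\mathbb B^d:\beta(t)\in S_1\},$$
with the same $x,y$. We must find a point of $S\cap\mathbb Z^d$.

An element of $\mathbb Q(b)$ that is algebraic over $F_1$ is algebraic over $\mathbb Q(\beta)$, because $b_1,\dots,b_{d-1}$ are algebraically independent over $F_1$. Conjugating $u$ shows that it is also algebraic over a second, independent linear form in $b$. Hence
$$\mathbb Q(b)\cap\overline{F_1}=\mathbb Q.\tag{7}$$
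In particular, no nontrivial integer combination of $x_1,\dots,x_n$ lies in $\mathbb Q(b)x_0$. So $k=0$ in the notation of §5, and we may take $(A_0,A)=(B_0,B)$.

**(a) Lemma 8 applies.** Let $C$ be the constant field of $\mathcal D$. Change basis so that the monomials in $y$ lying in $C$ are exactly the monomials in $y_1,\dots,y_{n_1}$. Let $\rho_1$ be the dimension of the space of $\mathbb Q(b)$-linear relations among $x_0,\dots,x_{n_1}$.

In $\Omega_{F/F_0}$, the span of $dC$ lies in the span of the $\rho$ independent forms $B\,dy/y$. By (A2), these forms have rank $\rho-\rho_1$ in $\Omega_{F/C}$. Therefore $\operatorname{td}(C/F_0)=\rho_1$. Inequality (1) for $\mathbb Q\tau$ now gives
$$\operatorname{td}(x_0,\dots,x_{n_1}/\mathbb Q(b))\ge n_1+1-\rho_1.$$

So the locus of $(x_0,\dots,x_{n_1})$ over $\overline{\mathbb Q(b)}$ is the linear space cut out by those $\rho_1$ relations. This locus is also defined over $\overline{\mathbb Q(\beta)}$, by the independence of $b_1,\dots,b_{d-1}$ over $F_1$. By (7) it is defined over $\mathbb Q$. As $x$ is linearly independent over $\mathbb Q$, we get $\rho_1=0$ and $C=F_0$.

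Fix $V$ and $\mathcal T$ as in Lemma 8.

**(b) Controlling $T(N)$.** Apply to $x$ a $\overline{\mathbb Q(\beta)}$-linear functional on $\overline{F_1}$ that sends $x_0$ to $1$. This gives a vector $(1,\theta)$ over $\overline{\mathbb Q(\beta)}$. It satisfies $\mathcal R$, again because $b_1,\dots,b_{d-1}$ are independent over $F_1$. Choose a nonzero $P\in\mathbb Z[T]$ such that all $P(\beta)\theta_i$ are integral over $\mathbb Z[\beta]$.

Specialise $b$ to a rational point $N\in t(V)$ with $P(\beta(N))\ne0$. For each $(m_0,m)\in\mathcal R(N)$ we get $m_0=-m\cdot\theta(N)$. This proves:

> **(8)** If $\beta(N)$ is integral and $P(\beta(N))$ is a unit at some prime of $K$ above a rational prime $\ell$, then $\ell$ does not divide $|T(N)|$.

**(c) A rational starting point.** Fix $n_0\in\mathbb Z$ with $P(n_0)\neq0$. Fix a prime $\ell\nmid P(n_0)$ that splits completely in $K$, and distinct primes $\mathfrak l_1,\mathfrak l_2$ above it.

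Apply Steps 1 and 2 of §5 at a point $t^0\in U$ with algebraically independent coordinates. The row space of $B(t^0)$ contains no nonzero integer vector. By Kronecker's theorem, $B(t^0)\mathbb Z^n$ is dense in $\mathbb R^\rho$. Choose $v\in\mathbb Z^n$ with $-B_0(t^0)-B(t^0)v$ in the interior of $I'$. The same $v$ works for all $t$ near $t^0$. So every rational point near $t^0$ lies under a compatible point.

Identify $\mathbb Q^d$ with $K$ through $\beta$. By strong approximation away from $\mathfrak l_2$, there is $N^1\in\mathbb Z[1/\ell]^d$ such that

- $N^1$ is close to $t^0$;
- $N^1$ lies in a congruence class, of modulus prime to $\ell$, that misses $\mathcal T$;
- $\beta(N^1)\equiv n_0\pmod{\mathfrak l_1}$.

By (8) and Lemma 8, there is a compatible algebraic point $z^1$ over $N^1$ whose coordinates $y_i(z^1)$ generate a group without $\ell$-torsion.

Multiply $(B_0,B)$ by an invertible rational matrix so that the rows of $B(N^1)$ form a basis of a primitive sublattice of $\mathbb Z^n$. Put
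$$\zeta=y(z^1)^{B(N^1)}=e^{-2\pi iB_0(N^1)}.$$

**(d) Deformation to an integer point.** We interpolate the exponents $p$-adically, as in Skolem's method. Let $K'$ be a number field over which $V$ and $z^1$ are defined.

We use the following case of Perucca's theorem [Pe]. If finitely many nonzero elements of a number field generate a group without $\ell$-torsion, then there are infinitely many primes modulo which they all have order prime to $\ell$. Choose such a prime $\mathfrak p\nmid\ell$ of $K'$ for the $y_i(z^1)$.

Let $G\subseteq K'^{\times}_{\mathfrak p}$ be the group generated by the $y_i(z^1)$ and the principal units. It is a pro-$\Pi$ group for a finite set of primes $\Pi$ with $\ell\notin\Pi$. So its elements can be raised to rational powers that are integral at $\Pi$. Enlarge $\Pi$ to contain the primes that ramify in $K$ or divide $P(n_0)$. We still have $\ell\notin\Pi$.

By (3), the $\mathfrak p$-adic analytic map
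$$z\longmapsto\Big(t,\ y^{B(N^1)}\exp_{\mathfrak p}\big((B(t)-B(N^1))\log_{\mathfrak p}y\big)\Big)$$
is a submersion at $z^1$. So, for every $N\in\mathbb Q^d$ sufficiently close to $N^1$ at all primes in $\Pi$, there is $z\in V(K'_{\mathfrak p})$ with
$$t(z)=N,\qquad y(z)\in G^n,\qquad y(z)^{B(N)}=\zeta.\tag{9}$$
For such $N$ we may also assume that $B(N)$ and $B_0(N)-B_0(N^1)$ are integral at $\Pi$, and that $B(N)$ has full rank modulo each prime in $\Pi$. Since $N^1$ is integral at $\Pi$, these $N$ include a whole congruence class in $\mathbb Z^d$ whose modulus involves only primes in $\Pi$.

The coordinates of $P(\beta(N))$ in an integral basis of $K$ are integer polynomials in $N$. Their common complex zero set is finite, so it has codimension $d\ge2$. They do not all vanish at $(n_0,0,\dots,0)$ modulo any prime outside $\Pi$.

Ekedahl's sieve [Ek; Bh, Theorem 3.3] says that the density of integer points avoiding a subscheme of codimension at least two modulo each prime is the product of the local densities. So a positive proportion of the $N$ in our class have $P(\beta(N))$ divisible by no rational prime outside $\Pi$. Choose such an $N$ outside $\mathcal T$. Primes outside $\Pi$ are unramified in $K$, so by (8) every prime factor of $|T(N)|$ lies in $\Pi$.

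Take $z$ as in (9), and embed $K'_{\mathfrak p}$ in $\mathbb C$ over $K'$. We check that $z$ is compatible. Let $(m_0,m)\in\mathcal R(N)$ with $m\in\mathbb Z^n$. Then $(m_0,m)=c\,(B_0(N),B(N))$ for a rational vector $c$, which is integral at $\Pi$ by the rank condition.

By (9), $y(z)^m=\zeta^c$. This is the $\Pi$-primary component of the root of unity $e^{-2\pi i\,cB_0(N^1)}$. Since $c\,(B_0(N)-B_0(N^1))$ is integral at $\Pi$, it is also the $\Pi$-primary component of $e^{-2\pi im_0}$. The order of $e^{-2\pi im_0}$ divides $|T(N)|$, so $y(z)^m=e^{-2\pi im_0}$.

Thus $z$ is compatible, and Lemma 8 gives $N\in S$. Hence $\beta(N)\in S_1\cap\mathbb Z[u]$, which proves Theorem 2. ∎
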